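\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathit{CP}}

\begin{document}

\title{Biregular multigraphs with no interval edge-coloring, and the complexity of recognizing them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A conjecture going back to Hansen and Toft asserts that every biregular bipartite multigraph has an interval edge-coloring. Casselgren and Toft proposed a weaker, cyclic version of it. We disprove both. Much as Esperet, Mazzuoccolo and Tarsi do for circular flows, we determine what small networks are able to transfer, and then join networks whose capacities are incompatible. One counterexample is $(6,15)$-biregular and has seven vertices. For every $t\ge4$ and every sufficiently large $b$, there are $(t,b)$-biregular and $(b-t,b)$-biregular counterexamples. We also show that deciding whether a biregular multigraph has an interval coloring is NP-complete. All our examples have parallel edges.
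\end{abstract}

\section{Introduction}

An \emph{interval coloring} of a multigraph is a proper coloring of its edges by integers, in which the colors at each vertex are consecutive \cite{AK}. In a bipartite multigraph, it describes a timetable where nobody waits between two meetings. A multigraph with bipartition $(X,Y)$ is \emph{$(a,b)$-biregular} if the vertices of $X$ have degree $a$ and those of $Y$ have degree $b$. We always assume $a\le b$.

Some bipartite graphs have no interval coloring \cite{Sev}, while regular ones have one by K\H onig's theorem. The following conjecture originates with Hansen \cite{Han} and Toft (see \cite[Problem 12.23]{JT} and \cite{SSTF}). We state it for multigraphs, as in \cite{CT,CPT}.

\begin{conjecture}\label{c1}
Every biregular multigraph has an interval coloring.
\end{conjecture}

A \emph{cyclic interval $b$-coloring} is a proper edge-coloring by elements of $\Z_b$, in which the colors at each vertex are cyclically consecutive. Casselgren and Toft \cite{CT,CPT} suggested a weaker statement.

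\begin{conjecture}\label{c2}
Every $(a,b)$-biregular multigraph has a cyclic interval $b$-coloring.
\end{conjecture}

Conjecture~\ref{c1} is known for $a=2$ \cite{Han,HLT} and for $(3,6)$-biregular graphs \cite{CT}, and there are sufficient conditions in the $(3,4)$-biregular case \cite{Pya,ACVW}. Conjecture~\ref{c2} is also known for $(4,8)$-biregular graphs \cite{CT}. On the negative side, the closest work is that of Petrosyan and Khachatrian \cite{PK}. Their ``parachutes'' are non-colorable multigraphs built, like our first examples, around two special vertices, but they are not biregular. We know of no earlier counterexample to either conjecture.

We show that both conjectures are false. Here is a counterexample. Let $Y=\{y,z\}$. Join each of two vertices of $X$ to $y$ by six edges. Join each of three more vertices to $y$ by one edge and to $z$ by five edges. This $(6,15)$-biregular multigraph has no cyclic interval $15$-coloring, and hence no interval coloring.

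Our method resembles one used in the study of graphs with circular flow number at least $5$ by Esperet, Mazzuoccolo and Tarsi \cite{EMT}. They work modulo $5$, treat a two-terminal network as a \emph{generalized edge}, and retain only its \emph{capacity}, the set of values it can transfer. A serial join intersects capacities, and an empty capacity is an obstruction that survives in every larger graph. We borrow their vocabulary, including the \emph{amplitude} of a set of values. No theorem of \cite{EMT} is needed.

In Section~\ref{sec:mod} we pass to colorings modulo $b$, and observe that any obstruction can be completed to a biregular multigraph. In Section~\ref{sec:cap} we introduce two kinds of generalized edges. Those of the first kind transfer a number, and those of the second kind transfer a set of colors.

In Section~\ref{sec:con} these are joined together. The first kind gives $(2h,nh)$-biregular counterexamples for all $h\ge3$ and all odd $n\ge5$ (Theorem~\ref{small}). The second kind gives counterexamples whenever one of $a$ and $b-a$ is a fixed integer $t\ge4$ and $b$ is large (Theorem~\ref{main}).

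In Section~\ref{sec:np} we prove that the colorable biregular multigraphs are NP-complete to recognize, even when $|Y|=2$. Hardness was previously known for general bipartite graphs \cite{Sev}, and for $(3,6)$-biregular graphs when exactly six colors are allowed \cite{AC}. Section~\ref{sec:end} lists some remaining questions. In particular, we do not settle the restriction of the conjectures to simple graphs.

\section{Colorings modulo $b$}\label{sec:mod}

In a cyclic interval $b$-coloring of an $(a,b)$-biregular multigraph, each vertex of $Y$ sees every color exactly once, and each vertex of $X$ sees $a$ cyclically consecutive colors.

\begin{proposition}\label{mod}
If an $(a,b)$-biregular multigraph has an interval coloring, then it has a cyclic interval $b$-coloring.
\end{proposition}
\begin{proof}
Reduce the colors modulo $b$. The colors at a vertex are at most $b$ consecutive integers, so they remain distinct.
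\end{proof}

A counterexample to Conjecture~\ref{c2} is therefore a counterexample to Conjecture~\ref{c1}. When constructing one, we need not attain all the degrees.

\begin{proposition}\label{complete}
A bipartite multigraph with degrees at most $a$ in $X$ and at most $b$ in $Y$ is a subgraph of an $(a,b)$-biregular multigraph.
\end{proposition}
\begin{proof}
Add vertices of degree $1$ to $X$ until all vertices of $Y$ have degree $b$. Take $b$ disjoint copies of the result. For each $x\in X$, add $a-\deg(x)$ new vertices, each adjacent to the $b$ copies of $x$.
\end{proof}

\section{Generalized edges and their capacities}\label{sec:cap}

\subsection{Transferring a number}

\begin{definition}
Let $h\ge1$, let $n\ge3$ be odd, and let $d=(d_1,\dots,d_n)$ be a sequence of integers in $[-h,h]$ with sum $0$. The multigraph $G(h;d)$ has $X=\{x_1,\dots,x_n\}$ and $Y=\{y,z\}$. The vertex $x_i$ is joined to $y$ by $h+d_i$ edges, and to $z$ by $h-d_i$ edges.
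\end{definition}

This multigraph is $(2h,nh)$-biregular. We will see that each $x_i$ acts as a generalized edge, which receives a value $u\in[0,h]$ and passes on the value $u+d_i\in[0,h]$.

\begin{definition}
The \textbf{capacity} of a sequence $s=(s_1,\dots,s_m)$ of integers is
\[
\CP_h(s)=\{u\in\Z:\ 0\le u+s_1+\dots+s_i\le h\ \text{ for all }0\le i\le m\}.
\]
Its \textbf{amplitude} is the difference between the largest and the smallest of its partial sums, the empty sum included.
\end{definition}

The capacity of a serial join, that is, of a concatenation, is an intersection:
\[
\CP_h(ss')=\CP_h(s)\cap\Big(\CP_h(s')-\sum_i s_i\Big).
\]
The capacity is nonempty if and only if the amplitude is at most $h$. For sequences with sum $0$, the amplitude is invariant under cyclic shifts.

\begin{lemma}\label{amp}
The following are equivalent.
\begin{enumerate}
\item[(i)] $G(h;d)$ has an interval coloring.
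\item[(ii)] $G(h;d)$ has a cyclic interval $nh$-coloring.
\item[(iii)] Some ordering of $d$ has nonempty capacity.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{mod}, (i) implies (ii). Put $\Sigma_i=\{ih,\dots,ih+h-1\}$.

Assume (ii). Every color appears once at $y$ and once at $z$, and so it appears at exactly two vertices of $X$. Let $S(c)$ be the number of vertices of $X$ whose cyclic interval starts at $c$. Comparing the colors $c-1$ and $c$ gives $S(c)=S(c-2h)$. Since $n$ is odd, $2h$ and $h$ generate the same subgroup of $\Z_{nh}$. Hence $S$ is constant on the cosets of this subgroup. Each coset has $n$ elements and $\sum_cS(c)=n$, so $S$ is the indicator function of one coset.

After rotating the colors and renumbering $X$, the colors at $x_i$ are thus $\Sigma_{i-1}\cup\Sigma_i$, with indices modulo $n$. Let $u_i\in[0,h]$ be the number of colors of $\Sigma_i$ on edges between $x_i$ and $y$. The other $h-u_i$ colors of $\Sigma_i$ reach $y$ from $x_{i+1}$. Counting the edges between $x_i$ and $y$, we obtain
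\[
h+d_i=(h-u_{i-1})+u_i .
\]
So $u_i=u_{i-1}+d_i$, and $u_0$ belongs to the capacity of this ordering.

Assume (iii), and number $X$ accordingly. There are integers $u_0,\dots,u_n$ in $[0,h]$ with $u_i=u_{i-1}+d_i$ and $u_n=u_0$. Subtracting their minimum and shifting the order cyclically, we may assume $u_0=u_n=0$. For $1\le i<n$, partition $\Sigma_i$ into $A_i$ and $B_i$ with $|A_i|=u_i$. Use $A_i$ on edges $x_iy$ and $x_{i+1}z$, and use $B_i$ on edges $x_iz$ and $x_{i+1}y$. Finally use $\Sigma_0$ on edges $x_1y$, and $\Sigma_n$ on edges $x_nz$.

This assigns $(h-u_{i-1})+u_i=h+d_i$ colors to the edges $x_iy$, and $h-d_i$ colors to the edges $x_iz$, as required. The vertex $x_i$ sees $\Sigma_{i-1}\cup\Sigma_i$, the vertex $y$ sees $\Sigma_0\cup\dots\cup\Sigma_{n-1}$, and $z$ sees $\Sigma_1\cup\dots\cup\Sigma_n$. This proves (i).
\end{proof}

\subsection{Transferring a set of colors}

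Fix an integer $t\ge4$. A \emph{window} is a set of $t$ consecutive integers.

Consider a vertex $v$ which sees all the colors. Some of its edges form an input bundle. The others lead, in batches of $t-1$, to vertices of degree $t$, and the remaining edges of those vertices form an output bundle. We call this network a \emph{relay}. It is a generalized edge whose terminals are the two bundles. We describe its capacity over $\Z$, where it does not depend on $b$.

\begin{definition}
For $F,O\subseteq\Z$, write $F\to O$ if there is a family of windows, each with one marked element, such that
\begin{itemize}
\item the unmarked parts of the windows partition $\Z\setminus F$, and
\item the marks are pairwise distinct, and form the set $O$.
\end{itemize}
The \textbf{capacity} $\mathcal C_j$ of a serial join of $j$ relays with no input is defined by $\mathcal C_0=\{\emptyset\}$ and
\[
\mathcal C_{j+1}=\{O:\ F\to O\text{ for some }F\in\mathcal C_j\}.
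\]
The \textbf{capacity of a sink} is the family $\mathcal S$ of all sets $O\subseteq\Z$ whose complement is a disjoint union of windows.
\end{definition}

Observe that
\begin{equation}\label{sink}
\text{successive elements of a set }O\in\mathcal S\text{ differ by $1$ modulo $t$.}
\end{equation}

The next lemma puts relays in a normal form.

\begin{lemma}\label{normal}
If $F\to O$, then $\Z\setminus F$ can be cut into groups of $t-1$ successive elements of $\Z\setminus F$, so that $O$ is the set of integers emitted by the groups according to the following rule. Each group is either
\begin{itemize}
\item an interval, which emits the integer just before it or the integer just after it, or
\item a window with one interior element removed, which emits that element.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to arrange that every mark is an end of its window or belongs to $F$. The unmarked parts are then the required groups.

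Suppose that the mark $c$ of a window $W$ is interior to $W$, and that $c\notin F$. Then $c$ is an unmarked element of another window $W'$. Every element of $W\cap W'$ is marked in $W$ or in $W'$, so $|W\cap W'|\le2$. The two windows have the same length, and $c$ is interior to $W$. Therefore $W\cap W'=\{c,c'\}$, where $c'$ is an end of $W$ and $c$ is an end of $W'$. The element $c'$ is unmarked in $W$, so it is the mark of $W'$.

Exchange the two marks. Both become ends of their windows, the set of marks is unchanged, and the unmarked parts still partition $\Z\setminus F$. The relation between $W$ and $W'$ is symmetric, and $W$ determines $W'$. These pairs of windows are thus disjoint, and all exchanges can be made at once.
\end{proof}

We now return to finite multigraphs.

\begin{definition}
The \textbf{chain} $H(j,t,D)$ has \textbf{hubs} $v_1,\dots,v_{j+1}$ and further vertices of degree $t$, as follows. Put $n_0=0$ and $n_i=\lfloor(D-n_{i-1})/(t-1)\rfloor$.
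\begin{itemize}
\item For $1\le i\le j$, there are $n_i$ vertices, each joined to $v_i$ by $t-1$ edges and to $v_{i+1}$ by one edge.
\item There are $\lfloor(D-n_j)/t\rfloor$ vertices, each joined to $v_{j+1}$ by $t$ edges.
\end{itemize}
A proper edge-coloring of the chain by $\Z_b$ is \textbf{admissible} if the colors are cyclically consecutive at every vertex which is not a hub.
\end{definition}

Every hub has degree at most $D$ and greater than $D-t$.

\begin{lemma}\label{transfer}
Suppose that $\mathcal C_j\cap\mathcal S=\emptyset$. Then, for all sufficiently large $b$ and for $D\in\{b,b-t\}$, the chain $H(j,t,D)$ has no admissible coloring by $\Z_b$. The same conclusion holds for any $D=b>t$ for which all hubs have degree $b$.
\end{lemma}
\begin{proof}
Consider an admissible coloring. The colors at a vertex of degree $t$ lift to a sequence of windows in $\Z$, repeated with period $b$. For $i\le j$, let $\mathcal W_i$ consist of the windows which come from the $n_i$ vertices between $v_i$ and $v_{i+1}$. In each of them, mark the lift of the color of the edge to $v_{i+1}$. Let $O_i$ be the set of these marks, and put $O_0=\emptyset$. Let $\mathcal W_{j+1}$ consist of the remaining windows, with no marks.

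Since the coloring is proper, the marks in each $\mathcal W_i$ are distinct. Call an integer \emph{missing} if its residue does not appear at some hub. Every integer $c$ which is not missing satisfies the following condition, for $1\le i\le j+1$:
\begin{quote}
$(*)$\quad $c$ lies in exactly one set among $O_{i-1}$ and the unmarked parts of the windows of $\mathcal W_i$.
\end{quote}
If all hubs have degree $b$, no integer is missing. Then $O_0\to O_1\to\dots\to O_j$ and $O_j\in\mathcal S$, a contradiction.

In general each hub misses fewer than $2t$ colors, so at most $2t(j+1)$ residues are missing. Suppose that admissible colorings exist for arbitrarily large $b$. After translating the colors, we obtain systems $(\mathcal W_1,\dots,\mathcal W_{j+1})$ which satisfy $(*)$ on $[-L,L]$, for arbitrarily large $L$.

Two windows of one family cannot start at the same integer, as they would share an unmarked element. A system is therefore described by a function from $\Z$ to a fixed finite set: at each integer, record which families have a window starting there, and the positions of their marks. Choose a subsequence, with $L\to\infty$, along which these functions converge pointwise. Both $(*)$ and the distinctness of the marks at $c$ depend only on the windows containing $c$. Hence they hold everywhere in the limit, and we again obtain a member of $\mathcal C_j\cap\mathcal S$.
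\end{proof}

\section{Explicit construction of counterexamples}\label{sec:con}

\subsection{Constructions based on Lemma~\ref{amp}}

A term equal to $h$ has capacity $\{0\}$: it must receive $0$, and it passes on $h$. Consequently:

\begin{proposition}\label{between}
Suppose that a sequence with sum $0$ has nonempty capacity, and read it cyclically. Then the terms between two successive occurrences of $h$ add up to $-h$.
\end{proposition}

\begin{theorem}\label{small}
For every $h\ge3$ and every odd $n\ge5$, there is a $(2h,nh)$-biregular multigraph on $n+2$ vertices with no cyclic interval $nh$-coloring. In particular, Conjectures~\ref{c1} and~\ref{c2} are false.
\end{theorem}
\begin{proof}
Take $d=(h,h,1-h,1-h,-2,0,\dots,0)$, with $n$ terms. The possible sums of terms other than $h$ are
\[
0,\quad -2,\quad 1-h,\quad -1-h,\quad 2-2h,\quad -2h .
\]
None equals $-h$, because $h\ge3$. By Proposition~\ref{between} and Lemma~\ref{amp}, $G(h;d)$ has the required property.
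\end{proof}

The multigraph in the introduction is $G(3;(3,3,-2,-2,-2))$. Two of its vertices have a single neighbor, but such vertices are not essential. We can say almost exactly how large the edge multiplicities must be in this family.

\begin{proposition}
Put $a=2h$. If every edge of $G(h;d)$ has multiplicity at most $3a/4$, then $G(h;d)$ has an interval coloring. For infinitely many $h$, there is a non-colorable $G(h;d)$ whose multiplicities are at most $(3a+6)/4$, and whose underlying simple graph is $K_{2,n}$.
\end{proposition}
\begin{proof}
In the first case $|d_i|\le h/2$ for all $i$. Order the terms greedily: take a nonnegative term if the current sum is at most $0$, and a negative term otherwise. Such a term exists because the total is $0$. All partial sums lie in $[-h/2,h/2]$, and Lemma~\ref{amp} applies.

For the second statement, let $m\ge3$ and $h=2m-1$. Take $m+1$ terms equal to $m$, and $m$ terms equal to $-(m+1)$. In any cyclic order two positive terms are adjacent, so the amplitude is at least $2m>h$. The multiplicities lie between $m-2\ge1$ and $3m=(3a+6)/4$.
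\end{proof}

\subsection{Constructions based on Lemma~\ref{transfer}}

A relay with no input produces a set which has period $t-1$, up to displacements by one unit. A sink requires gaps whose lengths are multiples of $t$. For $t\ge5$ these demands are already incompatible.

\begin{lemma}\label{five}
If $t\ge5$, then $\mathcal C_1\cap\mathcal S=\emptyset$.
\end{lemma}
\begin{proof}
Let $O\in\mathcal C_1$ and $\ell=t-1$. In Lemma~\ref{normal} with $F=\emptyset$, all groups are intervals. After a translation they are
\[
T_i=\{\ell i,\dots,\ell i+\ell-1\}\qquad(i\in\Z),
\]
and $T_i$ emits $\ell i-1$ or $\ell(i+1)$.

Say that $\ell i-1$ and $\ell i$ lie at \emph{boundary $i$}. Every element of $O$ lies at a boundary, and $O$ meets at least one of any two adjacent boundaries. So some two successive elements of $O$ lie at boundaries $i$ and $i+k$, where $k\in\{1,2\}$. Their difference is $k\ell+\delta$ with $|\delta|\le1$. It is congruent to $0$, $-1$, $-2$ or $-3$ modulo $t$. For $t\ge5$ none of these is $1$, so $O\notin\mathcal S$ by \eqref{sink}.
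\end{proof}

For $t=4$ we have $-3\equiv1$, and we use a second relay.

\begin{lemma}\label{four}
If $t=4$, then $\mathcal C_2\cap\mathcal S=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $\emptyset\to F\to O$ and $O\in\mathcal S$. As in the previous proof, we may assume that $F$ is emitted by the intervals $\{3i,3i+1,3i+2\}$. Give the index $i$ type $L$ if its interval emits $3i-1$, and type $R$ if it emits $3i+3$. Call an integer \emph{free} if it is not in $F$. Then:
\begin{itemize}
\item $3i+1$ is always free;
\item $3i-1$ is free if and only if $i$ has type $R$;
\item $3i+3$ is free if and only if $i$ has type $L$.
\end{itemize}
Apply Lemma~\ref{normal} to $F\to O$. From now on, a \emph{group} is one of the resulting triples of successive free integers. No group has elements on both sides of two adjacent members of $F$. We examine the sequence of types.

\smallskip\noindent\emph{The pattern $RLL$ does not occur.} Suppose that it occurs at the indices $-1,0,1$. Then $-1,0,2\in F$, and $1,3,4,6,7$ are free. Exactly one of $5$ and $9$ is free, according to the type of the index $2$. The set $\{1,3,4\}$ is a group, and it emits $2$. Earlier groups emit negative integers. The next group $T$ is $\{5,6,7\}$, $\{6,7,8\}$ or $\{6,7,9\}$, so it emits one of $4,5,8,9$.

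The successor of $2$ in $O$ is thus at most $9$. By \eqref{sink} it is $3$ or $7$, so it is emitted by a group after $T$. Such a group has all its elements at least $8$. Hence it is $\{8,9,10\}$, and it emits $7$. But then $T=\{5,6,7\}$, and both $5$ and $9$ are free, a contradiction.

\smallskip\noindent\emph{The pattern $RRL$ does not occur.} Reflecting $\Z$ preserves all the hypotheses, reverses the sequence of types, and exchanges $L$ with $R$. It turns $RRL$ into $RLL$.

\smallskip\noindent\emph{The pattern $RLRL$ does not occur.} Suppose that it occurs at the indices $-1,0,1,2$. Then $-1,0,5,6\in F$, and $1,2,3,4$ are free. These four integers would have to be a union of triples.

\smallskip
If $RL$ occurs, these three facts show that it is followed by $R$ forever. If $RL$ does not occur, then either all large indices have type $R$, or all indices have type $L$. Reflecting in the last case, we may assume that all large indices have type $R$.

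A large integer then belongs to $F$ exactly when it is a multiple of $3$. From some point on, the groups come in pairs
\[
\{c+1,c+2,c+4\},\qquad\{c+5,c+7,c+8\},
\]
where $c$ is a multiple of $3$ and increases by $9$ from one pair to the next. These groups emit $c+3$ and $c+6$. So successive large elements of $O$ differ by $3$ or by $6$, contrary to \eqref{sink}.
\end{proof}

\begin{theorem}\label{main}
For every $t\ge4$ there is an integer $b_0$ with the following property. For every $b\ge b_0$, there are a $(t,b)$-biregular multigraph and a $(b-t,b)$-biregular multigraph, neither of which has a cyclic interval $b$-coloring. In particular, neither has an interval coloring.
\end{theorem}
\begin{proof}
Let $j=2$ if $t=4$, and $j=1$ otherwise. By Lemmas~\ref{five} and~\ref{four}, Lemma~\ref{transfer} applies. Let $b$ be large.

For the pair $(t,b)$, take $H(j,t,b)$ with its hubs in $Y$, and complete it by Proposition~\ref{complete}. The other vertices of the chain already have degree $t$. A cyclic interval $b$-coloring of the completion would therefore restrict to an admissible coloring of the chain.

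For the pair $(b-t,b)$, take $H(j,t,b-t)$ with its hubs in $X$. For each other vertex $w$ of the chain, add a new vertex $w'$ to $X$, and join it to $w$ by $b-t$ edges. Complete the result by Proposition~\ref{complete}. In a cyclic interval $b$-coloring, $w$ sees every color, and the edges $ww'$ use a cyclic interval of length $b-t$. The $t$ edges of the chain at $w$ use the complementary cyclic interval. Once more we obtain an admissible coloring of the chain.

Both cases contradict Lemma~\ref{transfer}. The last assertion follows from Proposition~\ref{mod}.
\end{proof}

The last sentence of Lemma~\ref{transfer} gives explicit examples which need no completion.
\begin{itemize}
\item $H(1,5,20)$ is $(5,20)$-biregular. It has $2$ hubs and $5+3$ other vertices.
\item $H(2,4,36)$ is $(4,36)$-biregular. It has $3$ hubs and $12+8+7$ other vertices.
\end{itemize}
Both are counterexamples to both conjectures.

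\section{NP-Completeness}\label{sec:np}

Had the conjectures been true, the two decision problems below would have been trivial.

\begin{theorem}
Given an $(a,b)$-biregular multigraph, it is NP-complete to decide whether it has an interval coloring, and NP-complete to decide whether it has a cyclic interval $b$-coloring. Both statements remain true when $|Y|=2$.
\end{theorem}

Here $a$ and $b$ are part of the input, and parallel edges are listed individually. Condition (iii) of Lemma~\ref{amp} is a form of the stock size problem \cite{KKRW}, and the reduction is the standard one for ordering problems of that kind.

\begin{proof}
Both problems belong to NP, since the colors of an interval coloring of a connected multigraph form an interval, which may be translated to start at $0$.

An instance of \textsc{3-Partition} consists of an integer $h$ and $3m$ integers $s_1,\dots,s_{3m}$, with $h/4<s_i<h/2$ and $\sum_is_i=mh$. The question is whether these integers can be partitioned into $m$ triples of sum $h$. The problem is NP-complete even when the numbers are written in unary \cite{GJ}. We may assume $m\ge2$.

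Let $d$ consist of $m$ terms equal to $h$, the terms $-s_1,\dots,-s_{3m}$, and one term equal to $0$. It has odd length $4m+1$ and sum $0$, and $G(h;d)$ is constructed in polynomial time.

Given a partition into triples, list each term $h$ followed by the negatives of one triple, and put $0$ last. All partial sums lie in $[0,h]$, so this ordering has nonempty capacity.

Conversely, suppose that some ordering has nonempty capacity. By Proposition~\ref{between}, the occurrences of $h$ divide the $s_i$ into $m$ classes of sum $h$. The bounds on the $s_i$ force each class to be a triple.

By Lemma~\ref{amp}, the instance has a solution if and only if $G(h;d)$ has an interval coloring, and if and only if it has a cyclic interval $(4m+1)h$-coloring.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\subsection{Simple graphs}

The capacities used above are small because a vertex of $X$ sends most of its edges to a single neighbor. We have found no simple network which can replace such a bundle, and our arguments say nothing about the following question.

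\begin{problem}
Does every simple biregular graph have an interval coloring?
\end{problem}

The multigraph $H(2,4,36)$ has multiplicities at most $4$. A counterexample with multiplicities at most $2$ would be a natural next step.

\subsection{The remaining degrees}

Conjecture~\ref{c1} holds for all $b$ when $a\le2$. By Theorem~\ref{main}, it fails for all large $b$ when $a\ge4$. One value is left.

\begin{problem}
Does every $(3,b)$-biregular multigraph have an interval coloring?
\end{problem}

At the other end, Conjecture~\ref{c2} holds when $b-a\le1$. Indeed, in any proper $b$-edge-coloring a vertex then misses at most one color. Theorem~\ref{main} refutes it when $b-a\ge4$ is fixed and $b$ is large. Between these two extremes, Theorem~\ref{small} covers only special ratios $b/a$.

\begin{problem}
Is there a constant $t_0$ such that Conjecture~\ref{c2} fails for every pair $(a,b)$ with $\min(a,b-a)\ge t_0$?
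\end{problem}

\end{document}
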